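# Permanent cohesion and almost complete alignment in aggregates of motile coupled maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** García Cantú Ros, Antonopoulos and Basios observed numerically that particles steered by parametrically coupled logistic maps can align and stay together without attraction or boundaries. The coherence they found was partial, and some particles escaped. We prove that the same model supports permanent cohesion with an alignment index arbitrarily close to its maximum. Fix ε > 0, a weight exponent K ≥ 1, and an interaction radius of at least five minimal turning radii. For every sufficiently small maximal turning angle and every sufficiently large number N of particles, there is a ball of initial states on which the index starts below ε and, after a transient, stays above 1 − ε. No particle ever leaves the range of any other, and the group converges exponentially to a rotating pattern. The radius of the ball and the rate of convergence do not depend on N.

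## 1. Introduction

A group moving in open space has to agree on a direction and avoid dispersing. Most theories of collective motion treat the first task and supply the second separately. Vicsek's model [2] uses a periodic box, and the convergence theorem of Jadbabaie, Lin and Morse [3] assumes that the interaction graph remains jointly connected. Rigorous results on cohesion typically rest on velocity averaging [4], on attractive forces [5], or on steering laws designed to stabilize a formation [6, 7]. Localization without attraction has also been studied in simulations of models with an explicit alignment rule [8, 9] and of decision-based agents [10].

Another line of work gives each particle an internal dynamical state, as in the coupled map gas of Shibata and Kaneko [11]. In the model of García Cantú Ros, Antonopoulos and Basios [1], this state is the turning angle. It follows a logistic map whose parameter decreases with the velocity mismatch between the particle and its neighbours. The coupling is even in the difference of headings, so a particle is not told which way to turn.

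The simulations of [1], with up to 300 particles, nevertheless showed coherent motion. The ensemble average of the Alignment Clustering Index (ACI), the fraction of pairs that are both close and aligned, reached 15–20%. Between 36% and 60% of the pairs synchronized their turning angles. About 10% of the particles escaped for weight exponent K = 1, and more for the larger exponents examined. We know of no proof of cohesion or synchronization in this model.

In the present work we prove that the unmodified model has an open set of initial states with the following properties.

(i) The ACI starts arbitrarily close to 0.

(ii) No particle ever escapes.

(iii) After a transient, the ACI and the fraction of synchronized pairs stay arbitrarily close to 1.

(iv) Convergence is exponential, uniformly in the number of particles.

The limiting pattern has two parts. A small minority follows the two-cycle of the logistic map. Its presence lowers the parameter of the majority into a periodic window near fully developed chaos. The majority splits into many clusters, which follow time-shifted copies of one superstable cycle. A cluster responds to the others almost exclusively when its map passes through the critical point. At that instant all the other clusters head to its left, so the even coupling acts as a restoring one.

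Several of our tools are classical: superstable cycles specified by itineraries [12], phase response functions [13], the separation of modes within and between clusters [14], centres of curvature as coordinates [7], and the bounded real lemma [15]. The new ingredients are the cycles of Lemma 1 and the restoring mechanism they provide.

The result concerns a basin of attraction at small turning angle. It does not show that typical random initial states reach this basin, and it does not certify the particular angle π/40 used in [1].

Section 2 recalls the model. Section 3 treats one particle and then two groups of particles. Section 4 states and proves the main theorem, and Section 5 concludes.

## 2. Formulation of the model

In [1], each of N particles moves with speed $s$ in unit time steps and turns by an angle $\theta\in[-\Delta,\Delta]$ at each step. The interaction radius is $R$. We measure lengths in units of $s/\Delta$, essentially the minimal turning radius, and set $\Lambda=R\Delta/s$. The simulations of [1] have $\Lambda=12.5\pi$.

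Particle $j$ has position $z^j\in\mathbb C$, heading $\psi^j$ and steering variable $u^j=\theta^j/\Delta$. The model reads

$$
z^j_{t+1}=z^j_t+\Delta e^{i\psi^j_t},\qquad \psi^j_{t+1}=\psi^j_t+\Delta u^j_t,\qquad u^j_{t+1}=f(u^j_t,S^j_t),\tag{1}
$$

where $f(u,S)=1-2(1-S)(1-u^2)$. This is the logistic map with parameter $\mu=4(1-S)$, and the coupling function of [1] is $\phi=1-S$.

The quantity $S^j$ is the average of

$$
H^{jl}=W(|z^j-z^l|)\left|\sin\frac{\psi^j-\psi^l}{2}\right|,\qquad W(d)=\frac1{1+(d/\Lambda)^K},\tag{2}
$$

over the other particles $l$ within distance $\Lambda$. It is zero if there are none.

All solutions constructed below have diameter less than $\Lambda/2$. We may therefore work with

$$
S^j=\frac1{N-1}\sum_l H^{jl},\qquad H^{jj}=0 .
$$

Throughout, $K\ge1$ and $\Lambda\ge5$ are fixed. Then $W$ is Lipschitz, and one step of (1) is Lipschitz in the maximum norm over particles, uniformly in N.

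## 3. Local dynamics

### 3.1. One particle: cycles and their response

Let $(a_t)$ be an attracting cycle of $f(\cdot,S)$ of period $n$. Its *phase response* $Z_t$ is defined by the periodic solution of

$$
Y_t=1+f_u(a_t)Y_{t+1},\qquad Z_t=f_S(a_t)Y_{t+1},
$$

where $f_u=4(1-S)u$ and $f_S=2(1-u^2)$. If $\delta u_{t+1}=f_u(a_t)\delta u_t+f_S(a_t)\delta S_t$, then telescoping gives

$$
\sum_{t=0}^{n-1}\delta u_t=Y_0(\delta u_0-\delta u_n)+\sum_{t=0}^{n-1}Z_t\,\delta S_t.\tag{3}
$$

The minority will follow a two-cycle. For $\omega\in(-0.331,-0.328)$ put

$$
\mu=1/|\omega|,\qquad S_Q=1-\mu/4<\tfrac14,\qquad D^2=(\mu-3)(\mu+1)\in(0.08,0.2).
$$

The map $f(\cdot,S_Q)$ has the cycle $b_\pm=(-1\pm D)/\mu$, which we write $(b_t)$. Its mean is $\omega$, its multiplier is $1-D^2$, and $Y_\pm=\pm1/D$. Hence its phase response $Z^Q_t$ is bounded uniformly in $\omega$ and has mean $-4\omega^2$.

The majority will follow one of the cycles below.

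**Lemma 1.** *Fix an integer $M\ge2$ and $\varepsilon>0$. For each large integer $L$ there are $S_P>0$ and a cycle $(a_t)$ of $f(\cdot,S_P)$, with $a_0=0$ and period $n=MT$, $T$ even, having the following properties. Let $\omega$ be its mean and $\Theta_t=\sum_{j=0}^{t-1}(a_j-\omega)$.*

*(a) As $L\to\infty$, $S_P\to0$ and $\omega$ tends to a limit in $(-0.331,-0.328)$.*

*(b) $Z_0>0$ and $\sum_{t=1}^{n-1}|Z_t|\le Z_0/20$.*

*(c) $\Theta_{kT}>0=\Theta_0$ for $1\le k<M$.*

*(d) There is a set $J$ of at most $T$ consecutive residues mod $n$ such that $|\Theta_t-\Theta_{t'}|\le0.9$ and $|a_t-a_{t'}|\le\varepsilon/2$ whenever $t,t'\notin J$ and $t\equiv t'\pmod T$.*

*Proof. Construction.* Write $u=\cos\vartheta$ with $\vartheta\in[0,\pi]$. The inverse branches of $f$ are

$$
g_+(\vartheta)=\arcsin\frac{\sin(\vartheta/2)}{\sqrt{1-S}},\qquad g_-=\pi-g_+ .
$$

Fix $S_1>0$ so small that $0<g_+'\le0.51$ on $I=[0,0.9\pi]$ for $0\le S\le S_1$. Put $I'=[\pi/4,0.9\pi]$ and $I''=[\pi/2,0.9\pi]$. Since $g_+(\vartheta)\ge\vartheta/2$, we have

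$$
g_+(I)\subset[0,0.46\pi],\qquad g_+(I'')\subset I',\qquad g_-(I')\subset I''.
$$

Take integers $L'\ge L$ and $L\le L''\le10L$, to be specified. Put $n=2+L+5L'+L''$ and consider the three-block word

$$
w_2\cdots w_{n-1}=(+)^{L}\,(-,-,-,-,+)^{L'}\,(-)^{L''}.
$$

Set $\vartheta_n=\pi/2$ and $\vartheta_t=g_{w_t}(\vartheta_{t+1})$. These angles lie in $I$, and they lie in $I'$ on the last two blocks.

Since $f^2(0,S)=1-8S(1-S)^2$, they close up into a cycle through $0$ exactly when

$$
\sin(\vartheta_2/2)=2(1-S)\sqrt S .
$$

The left side is positive and at most $\pi(0.51)^L$. Comparing the two sides at $S=0$ and $S=S_1$ gives, for large $L$, a root $S_P>0$ with $S_P=O(0.51^{2L})$. The cycle is $a_0=0$, $a_1=-1+2S_P$, and $a_t=\cos\vartheta_t$ for $2\le t<n$.

*The mean.* Let $(y_t)$ be the five-cycle with itinerary $(-,-,-,-,+)$ and let $\bar y$ be its mean. Let $y^*$ be the fixed point with itinerary $(-)$. Both are Lipschitz in $S$, being given by fixed points of uniform contractions.

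At $S=0$ we have $y^*=-1/2$, and the five-cycle consists of $\cos(2\pi j/31)$ for $j=21,11,22,13,26$. To four decimals these values are

$$
-0.4404,\quad-0.6121,\quad-0.2507,\quad-0.8743,\quad0.5290 .
$$

Their mean is $\bar y_0=-0.3297\ldots$

On the three blocks, $a_t$ differs from $1$, $y_t$ and $y^*$, respectively, by at most $\pi(0.51)^j$. Here $j$ is the distance from $t$ to the first index after the block. For fixed $j$ each difference has a limit as $L\to\infty$, because the angle at that first index has a limit. Dominated convergence and $LS_P\to0$ therefore give

$$
E:=\sum_{t=0}^{n-1}(a_t-\bar y)=L(1-\bar y_0)-L''\left(\bar y_0+\tfrac12\right)+E_*+o(1).
$$

The constant $E_*$ is absolute, and the error is uniform in $L'$ and $L''$.

We require $L''$ to be odd and congruent to $-L-2$ mod 5, which fixes it mod 10. Since $10(\bar y_0+\frac12)<1.71$, we can choose such an $L''\approx7.8L$ with $|E|\le0.87$. We then choose $L'$ so that $n$ is a multiple of $10M$ and $T=n/M\ge2L+L''+2$. Now $\omega=\bar y+E/n$, which proves (a).

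*Proof of (c) and (d).* Let $J=\{-L''-L,\dots,L+1\}$. Its complement lies in the middle block, and $\sum_{t\notin J}|a_t-y_t|=O(0.51^L)$. For $t<t'$ in this complement with $5\mid t'-t$, we get

$$
\Theta_{t'}-\Theta_t=-\frac{t'-t}{n}E+O(0.51^L),\qquad a_{t'}-a_t=O(0.51^L).
$$

This proves (d). Moreover $\Theta_t=L(1-\bar y)+O(1)$ outside $J$, and $kT\notin J$ for $1\le k<M$. This proves (c).

*Proof of (b).* For $2\le t\le n$ put $\lambda_t=\prod_{j=t}^{n-1}g_{w_j}'(\vartheta_{j+1})$. Since $f_u(0)=0$, we have $Y_n=1$, and the chain rule gives

$$
Y_t=\frac{\Sigma_t}{\lambda_t\sin\vartheta_t},\qquad \Sigma_t=\sum_{j=t}^n\lambda_j\sin\vartheta_j,\qquad|\Sigma_t|<2.1 .
$$

The term $j=n$ equals 1 and the term $j=n-2$ is positive. Thus

$$
\Sigma_2\ge1-0.51-0.51^3/0.49>0.2 .
$$

The word has an odd number of minus signs, so $\lambda_2<0$. Since $f_u(a_1)\to-4$, we obtain for large $L$

$$
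Z_0=2\bigl(1+f_u(a_1)Y_2\bigr)\ge\frac1{|\lambda_2|\sin\vartheta_2}.
$$

For $1\le t<n$ we have $f_S(a_t)=(1-a_{t+1})/(1-S_P)$. As $\vartheta_{t+1}\le0.9\pi$, this gives

$$
|Z_t|=\frac{\tan(\vartheta_{t+1}/2)\,|\Sigma_{t+1}|}{(1-S_P)|\lambda_{t+1}|}\le \frac{C(0.51)^{t-1}}{|\lambda_2|}
$$

with $C$ absolute. Hence $\sum_{t=1}^{n-1}|Z_t|/Z_0=O(\sin\vartheta_2)\to0$. ∎

### 3.2. Two groups on a common circle

Take a cycle from Lemma 1 and the two-cycle with the same mean $\omega$. We place a group $P$ of weight $p$ and a group $Q$ of weight $q=1-p$ on one circle of radius $1/|\omega|$, travelling clockwise. The heading of $Q$ exceeds that of $P$ by $2\beta$, so their distance is $d=2\sin\beta/|\omega|$.

Each group receives the correct parameter if

$$
qW(d)\sin\beta=S_P,\qquad pW(d)\sin\beta=S_Q .\tag{4}
$$

Equivalently, $q=S_P/(S_P+S_Q)$ and $dW(d)=2(S_P+S_Q)/|\omega|$. The last quantity lies in $(1.4,1.5)$ for large $L$.

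On $[0,\Lambda/2]$ we have $W\ge2/3$ and

$$
(dW)'\ge W\left(1-\frac K{2^K+1}\right)>0 .
$$

So there is a unique solution $d$ in this interval. It satisfies $1.4<d<2.25$ and $0.229<\sin\beta<0.38$. Also $q\to0$ as $L\to\infty$.

To remove the Euclidean symmetry, choose a reference particle in $Q$, labelled $Q$. Put $\beta_j=-\beta$ in $P$ and $\beta_j=\beta$ in $Q$. With $o^j=\omega z^j+ie^{i\psi^j}$, define $x^j=(\chi^j,\xi^j)\in\mathbb R\times\mathbb C$ by

$$
\chi^j=\psi^j-\beta_j-(\psi^Q-\beta),\qquad \xi^j=(o^j-o^Q)\,e^{-i(\psi^Q-\beta)} .
$$

These coordinates determine positions and headings up to a rigid motion. They vanish on the configuration just described. Equation (1) becomes

$$
\begin{aligned}
\chi^j_{t+1}&=\chi^j+\Delta(u^j-u^Q),\\
\xi^j_{t+1}&=\xi^j+\Delta\left[-iu^Q\xi^j-(u^j-\omega)e^{i(\chi^j+\beta_j)}+(u^Q-\omega)e^{i\beta}\right]+O(\Delta^2).
\end{aligned}\tag{5}
$$

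The remainder is a smooth function of $(x^j,u^j,u^Q)$, the same within each group, and it is $O(\Delta^2)$ in $C^1$.

For $j\in P$ and $l\in Q$,

$$
|\omega|\,|z^j-z^l|=\left|\xi^j-\xi^l-ie^{i(\chi^j-\beta)}+ie^{i(\chi^l+\beta)}\right| .
$$

To first order this equals $2\sin\beta-\operatorname{Re}(\xi^j-\xi^l)-(\chi^j-\chi^l)\cos\beta$. Thus $H^{jl}$ is smooth near $x=0$, with differential

$$
-\ell(x^j-x^l),\qquad \ell(x)=A\chi-B\operatorname{Re}\xi .\tag{6}
$$

Here

$$
A=\tfrac12(dW)'\cos\beta>0,\qquad B=-\tfrac12dW'>0,\qquad A+B\cos\beta=\tfrac12W\cos\beta .
$$

We also set

$$
\mathcal Rx=(0,-i\omega\xi),\qquad e_P=(1,-e^{-i\beta}),\qquad e_Q=(1,-e^{i\beta}),
$$

$$
\kappa_P=\frac qn\sum_{t=0}^{n-1}Z_t>0,\qquad \kappa_Q=4p\omega^2,\qquad \Gamma=\frac{pZ_0}{2n}>0 .
$$

The coupling is not differentiable where two headings coincide. We therefore need stability for families of linear systems with uncertain coefficients $h$. Bars denote averages over $0\le k<M$.

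**Lemma 2.** *For large $L$, each of the following families has a common positive definite quadratic form $V$ with $\dot V\le-cV$, $c>0$.*

*(F1) For $0\le k<M$ and $|h_{kl}|\le1/20$,*

$$
\dot x^k=\mathcal Rx^k-e_P\Big[\kappa_P\ell(x^k)+\frac\Gamma M\sum_l(1+h_{kl})(\chi^k-\chi^l)\Big]-e_Q\kappa_Q\ell(\bar x).
$$

*(F2) $\dot x=\mathcal Rx-e_P[\kappa_P\ell(x)+\Gamma(1+h)\chi]$, with $|h|\le1/10$.*

*(F3) $\dot x=\mathcal Rx-e_Q[\kappa_Q\ell(x)+h\chi]$, with $|h|\le q\max_t|Z_t^Q|$.*

*Proof.* For $\kappa_1,\kappa_2\ge0$, not both zero, put $\kappa_\pm=\kappa_2\pm\kappa_1$. The matrix $\mathcal R-(\kappa_1e_P+\kappa_2e_Q)\ell$ has characteristic polynomial

$$
\lambda^3+\kappa_+(A+B\cos\beta)\lambda^2+(\omega^2+\kappa_-B\omega\sin\beta)\lambda+\kappa_+A\omega^2 .
$$

Since $\omega<0$, the Routh–Hurwitz criterion says that it is stable if and only if

$$
\kappa_-(A+B\cos\beta)\tan\beta<|\omega| .\tag{7}
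$$

If $\kappa_2=\kappa_Q$, then by (4) the left side is at most $2\omega^2S_Q<|\omega|/2$, for every $\kappa_1\ge0$.

In particular, the matrix of (F3) with $h=0$ converges to a stable matrix as $L\to\infty$. The allowed range of $h$ shrinks to zero, so (F3) follows.

Let $F$ be the matrix of (F2) with $h=0$. It has the above form with $\kappa_1=\kappa_P$, $\kappa_2=0$, and $A$ replaced by $A+\Gamma/\kappa_P$. It is stable by (7). For the system $\dot x=Fx+\Gamma e_Pv$, the transfer function $\mathcal T$ from $v$ to $\chi$ satisfies

$$
\frac{\Gamma}{\mathcal T(i\Omega)}=\Gamma+\kappa_PA+i\Omega+\frac{\kappa_PB}{\omega^2-\Omega^2}\left(-\Omega^2\cos\beta+i\Omega|\omega|\sin\beta\right),
$$

and it vanishes at $\Omega=\pm\omega$.

If the real part of the right side is at least $\Gamma/2$, then $|\mathcal T|\le2$. Otherwise $0<|\Omega|<|\omega|$ and

$$
\frac{\kappa_PB\,\Omega^2\cos\beta}{\omega^2-\Omega^2}>\frac\Gamma2 .
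$$

The two imaginary terms then have the same sign, and their sum has modulus at least $\frac12\Gamma\tan\beta$. Hence $\sup_\Omega|\mathcal T(i\Omega)|\le2/\tan\beta<9$.

We now use the strict bounded real lemma [15]. It states that if $F$ is stable and the transfer function from an input $v$ to an output $\chi$ has modulus with supremum less than $\gamma_0$ on the imaginary axis, then some positive definite quadratic form satisfies $\dot V\le-c|x|^2-\chi^2+\gamma_0^2v^2$ with $c>0$. We obtain a form $V_0$ with

$$
\dot V_0\le-c|x|^2-\chi^2+81v^2 .\tag{8}
$$

Taking $v=-h\chi$ proves (F2).

For (F1), put $\tilde x^k=x^k-\bar x$ and $v_k=-\frac1M\sum_lh_{kl}(\chi^k-\chi^l)$. Then

$$
\dot{\tilde x}^k=F\tilde x^k+\Gamma e_P(v_k-\bar v),\qquad
\dot{\bar x}=[\mathcal R-(\kappa_Pe_P+\kappa_Qe_Q)\ell]\,\bar x+\Gamma e_P\bar v .
$$

By Cauchy–Schwarz,

$$
\sum_k(v_k-\bar v)^2\le\sum_kv_k^2\le\frac1{200}\sum_k(\tilde\chi^k)^2 .
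$$

So (8) makes $\sum_kV_0(\tilde x^k)$ decay exponentially. The matrix acting on $\bar x$ is stable by (7); let $V_1$ be a Lyapunov form for it. Since $|\bar v|\le C|\tilde x|$, the form $V_1(\bar x)+C'\sum_kV_0(\tilde x^k)$ works for large $C'$. ∎

## 4. Emergent global dynamics

Following [1], the ACI $\alpha_t$ is the fraction of pairs that are within distance $R$ and whose velocities differ by at most $s\Delta$. A neighbouring pair counts whenever its headings differ by at most $\Delta$. Let $\alpha_t'$ be the fraction of pairs with $|\theta^j_t-\theta^l_t|\le\varepsilon\Delta$.

**Theorem.** *Let $K\ge1$, $\Lambda\ge5$ and $0<\varepsilon<1$. There is $\Delta_*>0$ such that every $\Delta\in(0,\Delta_*)$ admits constants $N_0$, $t_0$ and $\rho_0>0$ with the following property. For every $N\ge N_0$ there is a ball of initial states of radius $\rho_0$, in the maximum norm over particles, on which:*

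*(i) $\alpha_0\le\varepsilon$.*

*(ii) All interparticle distances are less than $R/2$ for all $t\ge0$, and every trajectory is bounded.*

*(iii) $\alpha_t\ge1-\varepsilon$ and $\alpha'_t\ge1-\varepsilon$ for all $t\ge t_0$.*

*(iv) Up to rigid motions, the state converges exponentially to a periodic pattern of clusters. Within each cluster the positions, velocities and turning angles coincide. The number of clusters, the period and the exponential bound are independent of N.*

We choose the constants in this order: $M\ge\max(40,8/\varepsilon)$; then $L$, so that Lemmas 1 and 2 hold and $q\le\varepsilon/8$; then a small radius $\rho$; then $\Delta$; and finally $N_0$. Implied constants may depend on $K,\Lambda,M,L$, but not on $\rho,\Delta,N$.

The next lemma transfers Lemma 2 to the discrete dynamics.

**Lemma 3.** *Let $\mathcal F$ be a bounded family of matrices with a common quadratic Lyapunov function $|x|_V^2$, in the sense of Lemma 2. Fix a matrix $\mathcal Y$ and constants $\tau_0<1$ and $C_0$. There are $\gamma,c,\eta>0$ and $\tau<1$ such that the following holds for small $\Delta$. Suppose that $F\in\mathcal F$ and*

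$$
x'+\Delta\mathcal Yv'=x+\Delta\mathcal Yv+\Delta(Fx+E),
$$

$$
|E|\le\eta(|x|+|v|),\qquad|v'|\le\tau_0|v|+C_0|x| .
$$

*Then the norm $\|(x,v)\|=\max(|x+\Delta\mathcal Yv|_V,\ \gamma|v|)$ satisfies*

$$
|x'+\Delta\mathcal Yv'|_V\le(1-c\Delta)\|(x,v)\|,\qquad\gamma|v'|\le\tau\|(x,v)\| .\tag{9}
$$

*Proof.* We have $\gamma|v'|\le(\tau_0+C\gamma+C\Delta)\|(x,v)\|$. Fix $\gamma$ small enough to obtain the second inequality.

With $\hat x=x+\Delta\mathcal Yv$, the hypothesis reads

$$
\hat x'=(I+\Delta F)\hat x+\Delta(E-\Delta F\mathcal Yv).
$$

For some $c>0$ and small $\Delta$, the first term has norm at most $(1-2c\Delta)|\hat x|_V$, uniformly in $F$. The second has norm at most $C\Delta(\eta+\Delta)\gamma^{-1}\|(x,v)\|$. Taking $\eta$ and $\Delta$ small gives the first inequality. ∎

In particular, the norm contracts by the factor $1-c\Delta$. It is equivalent to the Euclidean norm uniformly in small $\Delta$.

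### 4.1. The pattern of motion

Divide $P$ into clusters $k=0,\dots,M-1$, and regard $Q$ as one more cluster. For now, all particles of a cluster have the same state. This gives a closed system with $S^k=\sum_lm_lH^{kl}$, where $m_l$ is the size of cluster $l$ divided by $N-1$.

We treat the weights as real parameters. The *nominal* weights and motion are

$$
m_k=p/M,\quad m_Q=q,\qquad x^k=0,\quad u^k_t=a_{t-kT},\quad u^Q_t=b_t .
$$

We first study an auxiliary system. At the times $t\equiv kT\pmod n$, and only in $S^k$, replace $|\sin((\psi^l-\psi^k)/2)|$ by $\sin((\chi^l-\chi^k)/2)$ for the clusters $l$ of $P$. We shall show that this replacement changes nothing near the periodic solution.

*Step 1: contraction.* Fix weights within $\rho$ of the nominal ones. Compare two solutions that start within $\rho$ of the nominal state, and let $\delta$ denote their difference. Write $\mathcal E$ for any quantity bounded by $C(\rho+\Delta)(|\delta x_0|+|\delta u_0|)$.

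During one period both solutions stay within $O(\rho+\Delta)$ of the nominal motion, and $\delta x_t=\delta x_0+\mathcal E$. By (6),

$$
\delta H^{kQ}=-\ell(\delta x^k_0)+\mathcal E .
$$

Between clusters of $P$, the sine is $O(\rho+\Delta)$, while $W$ is Lipschitz and equals $1+O(\rho+\Delta)$. Therefore

$$
\delta H^{kl}=\tfrac12\sigma(\delta\chi^k_0-\delta\chi^l_0)+\mathcal E,\qquad|\sigma|\le1,\tag{10}
$$

where $\sigma$ depends on $k,l,t$ and on the solutions. In $S^k$ at time $t=kT$ we may take $\sigma=-1$.

Lemma 1(b) now gives

$$
\frac1n\sum_{t=0}^{n-1}Z_{t-kT}\,\delta S^k_t=-\kappa_P\ell(\delta x_0^k)-\frac\Gamma M\sum_l(1+h_{kl})(\delta\chi_0^k-\delta\chi_0^l)+\mathcal E,
$$

with $|h_{kl}|\le1/20$. Similarly,

$$
\frac1n\sum_{t=0}^{n-1}Z^Q_t\,\delta S^Q_t=\kappa_Q\ell(\overline{\delta x_0})+\mathcal E .
$$

Both cycles have mean $\omega$. Summing the differences of (5) over one period therefore yields

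$$
\delta x^k_n=\delta x^k_0+\Delta\Big[n\mathcal R\,\delta x^k_0+e_P\sum_t\delta u^k_t-e_Q\sum_t\delta u^Q_t+\mathcal E\Big].
$$

Identity (3) holds for these differences up to an error $\mathcal E$. Substituting it gives

$$
\delta x_n+\Delta\mathcal Y\delta u_n=\delta x_0+\Delta\mathcal Y\delta u_0+\Delta(nF\delta x_0+\mathcal E),\tag{11}
$$

where $F$ belongs to (F1) and $(\mathcal Yv)^k=e_PY_{-kT}v^k-e_QY_0^Qv^Q$.

The multipliers of the two cycles over $n$ steps are $0$ and $(1-D^2)^{n/2}$. Hence $|\delta u_n|\le\tau_0|\delta u_0|+C_0|\delta x_0|$ for some $\tau_0<1$, once $\rho$ and $\Delta$ are small. Lemma 3 applies, so the $n$-step map satisfies (9) throughout the $\rho$-neighbourhood.

*Step 2: a periodic solution.* Take the nominal weights and start at the nominal state. By (4), the steering variables follow their cycles up to $O(\Delta)$ for one period. By (5), the net displacement of $x$ is then $O(\Delta^2)$.

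Consider the ball of radius $C_1\Delta$ about the nominal state, in the norm of Lemma 3. By (9), the two components of the norm on its image are at most

$$
(1-c\Delta)C_1\Delta+O(\Delta^2)\qquad\text{and}\qquad\tau C_1\Delta+O(\Delta).
$$

For large $C_1$ the ball is mapped into itself. The $n$-step map thus has a fixed point within $O(\Delta)$ of the nominal state. By Step 1, it is the only one in the $\rho$-neighbourhood.

*Step 3: removing the modification.* Advance time by $T$ and relabel cluster $k+1$ as cluster $k$, modulo $M$. This preserves the auxiliary system. It also preserves the nominal motion, because $T$ is even. By uniqueness it preserves the periodic solution, so $\chi^k_t=\chi^0_{t-kT}$.

The sum of $b_t-\omega$ over any $T$ consecutive steps is zero. The first line of (5) therefore gives

$$
\psi^k_t-\psi^l_t=\Delta(\Theta_{t-kT}-\Theta_{t-lT})+O(\Delta^2).\tag{12}
$$

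For small $\Delta$, Lemma 1(c) and (d) imply

$$
\chi^l_{kT}>\chi^k_{kT}\qquad(l\ne k),\tag{13}
$$

$$
|\psi^k_t-\psi^l_t|<0.95\Delta,\quad|u^k_t-u^l_t|<\tfrac34\varepsilon\qquad(t-kT,\ t-lT\notin J).\tag{14}
$$

By (13), the auxiliary and true cluster systems agree near this solution.

Now fix $\Delta$. The fixed point of a uniform contraction depends continuously on parameters. So, for weights sufficiently close to the nominal ones, the periodic solution persists within $O(\Delta)$ of the nominal motion. Relation (12) still holds, and (13)–(14) hold with uniform margins. For every $N\ge N_0$, rounding $Np/M$ and $Nq$ gives cluster sizes with such weights.

### 4.2. Synchronization inside the clusters

We now let all N particles move independently, near the periodic solution. The neighbourhood is taken so small that (13) holds for all particles of the clusters involved. Its size depends on $\Delta$ but not on N.

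Compare two particles $j,j'$ of the same cluster along one solution, and let $\delta$ denote their difference. Then

$$
\delta S=\frac1{N-1}\sum_l\bigl(H^{jl}-H^{j'l}\bigr),
$$

and the estimates of Step 1 apply term by term.

Suppose first that the cluster is cluster $k$ of $P$. The particles of $Q$ contribute $-q\ell(\delta x)+\mathcal E$. Each particle of $P$ contributes as in (10), with $\delta\chi$ in place of $\delta\chi^k-\delta\chi^l$. At time $kT$, (13) gives $\sigma=-1$ for all of them except those of cluster $k$ itself. Consequently

$$
\frac1n\sum_tZ_{t-kT}\,\delta S_t=-\kappa_P\ell(\delta x_0)-\Gamma(1+h)\,\delta\chi_0+\mathcal E,\qquad|h|\le\frac2M+\frac1{20}\le\frac1{10}.
$$

Suppose instead that the cluster is $Q$. Then $\delta S=p\ell(\delta x)+\frac12q\sigma\,\delta\chi+\mathcal E$ with $|\sigma|\le1$, so

$$
\frac1n\sum_tZ^Q_t\,\delta S_t=-\kappa_Q\ell(\delta x_0)-h\,\delta\chi_0+\mathcal E,\qquad|h|\le q\max_t|Z^Q_t| .
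$$

Subtracting (5) for the two particles and using (3), we obtain (11) again. In the first case $F$ belongs to (F2) and $\mathcal Y=e_PY_{-kT}$. In the second, $F$ belongs to (F3) and $\mathcal Y=e_QY^Q_0$. The bound on $\delta u_n$ holds as before. By Lemma 3, every difference within a cluster contracts by $1-c\Delta$ per period.

Choose one representative in each cluster, with the reference particle representing $Q$. Let $U$ be the distance of the representatives from the periodic solution. Let $U'$ be the largest distance of a particle from its representative. Both are measured in the corresponding norms of Lemma 3.

Replacing each particle by its representative changes every coupling by $O(U')$, uniformly in N. Over one period, therefore,

$$
U'_{\rm new}\le(1-c\Delta)U',\qquad U_{\rm new}\le(1-c\Delta)U+CU' .
$$

It follows that $U+2CU'/(c\Delta)$ contracts by $1-c\Delta/2$. A sufficiently small sublevel set $\mathcal N$ of this quantity is invariant under the $n$-step map, so the estimates hold for all time. The set $\mathcal N$ contains a ball whose radius is independent of N. This proves (iv) on $\mathcal N$.

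### 4.3. Group cohesion and the onset of coherence

*Cohesion.* For solutions starting in $\mathcal N$, all distances are at most $d+O(\rho+\Delta)<2.5\le\Lambda/2$.

On the periodic solution, the reference heading advances per period by $\Omega_*=n\omega\Delta+O(\Delta^2)$, which is not a multiple of $2\pi$. By exponential convergence, the displacement of the reference particle during the $m$th period is $\zeta e^{im\Omega_*}$, for a constant $\zeta$, plus a summable error. The partial sums are bounded. This proves (ii) on $\mathcal N$.

*Coherence.* At each time, at most one $k$ satisfies $t-kT\in J$. Shrink $\mathcal N$ if necessary. By (14), every pair drawn from the other $M-1$ clusters of $P$ then counts in both $\alpha_t$ and $\alpha'_t$. As $N\to\infty$, the fraction of such pairs tends to

$$
p^2(1-1/M)^2\ge1-\varepsilon/2 .
$$

This proves (iii) on $\mathcal N$, after increasing $N_0$.

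*Incoherent initial states.* It remains to find a state of low ACI that enters $\mathcal N$. We run the cluster system backwards from the periodic solution at time 0, using the freedom to choose inverse branches.

Fix an integer $L_0\ge2\max_t|\Theta_t|+18$ and put $t_0=ML_0$. We prescribe a nominal backward orbit for each cluster. Cluster $Q$ follows its two-cycle. Cluster $k$ starts from $a_{-kT}$, whose angle lies in $I'$. It takes the branch $g_-$ for $t_0-kL_0$ steps, and then $g_+$ for $kL_0$ steps, at parameter $S_P$. All the preimages lie in $(-1,1)\setminus\{0\}$.

To realize one backward step in the coupled system, we must solve

$$
u_t=\pm\sqrt{1-\frac{1-u_{t+1}}{2(1-S_t)}}
$$

for all clusters, with the prescribed signs. Here $S_t$ is evaluated at $\psi_t=\psi_{t+1}-\Delta u_t$ and $z_t=z_{t+1}-\Delta e^{i\psi_t}$.

For every $u_t\in[-1,1]^{M+1}$, the couplings are within $O(\Delta)$ of their nominal values. By induction over the $t_0$ steps, the right side is continuous in $u_t$ and lies within $O(\Delta)$ of the prescribed preimages. Brouwer's theorem gives a solution at each step. Since $t_0$ is independent of $\Delta$, the diameter remains $d+O(\Delta)$.

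The branches contract towards $y^*<0$ and $1$ with ratio at most $0.51$. The sum of the nominal preimages for cluster $k$ therefore differs from

$$
kL_0+(t_0-kL_0)y^*
$$

by at most 7. Together with (12), this gives, for $k\ne l$ and small $\Delta$,

$$
|\psi^k_{-t_0}-\psi^l_{-t_0}|\ge\Delta\bigl(L_0-14-2\max_t|\Theta_t|-O(\Delta)\bigr)\ge3\Delta .
$$

These differences are also $O(\Delta)$, while the heading of $Q$ differs from the others by about $2\beta$. So only pairs within a cluster contribute to the ACI at time $-t_0$. Their fraction tends to $p^2/M+q^2\le\varepsilon/4$.

Take this state as the initial state. The $t_0$-step map is Lipschitz uniformly in N. Hence a ball about it, of radius $\rho_0$ independent of N, satisfies (i), keeps its diameter below $\Lambda/2$, and enters $\mathcal N$ at time $t_0$. The theorem is proved. ∎

**Remark.** In [1], positions are drawn uniformly from a square of side $R/3$, with random headings and turning angles. For $\Lambda\ge7$, the initial state above fits inside that square. With independent uniform sampling, properties (i)–(iv) therefore hold with probability at least $c^N$ for some $c>0$.

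## 5. Conclusions

The motile coupled maps of [1] can keep an arbitrarily large group together forever in the unbounded plane, with all but an arbitrarily small fraction of the pairs aligned and synchronized. This holds for every finite $K\ge1$, including the exponents for which the simulations showed the heaviest losses.

In the limiting pattern, the minority has $\phi\approx0.76$ and the majority has $\phi$ close to 1. Both of the parameter ranges that [1] associated with high coherence are thus occupied. The motion, however, is periodic up to rotation, and neither value is near the Feigenbaum point. Sustained chaos and proximity to that point are therefore not necessary for high coherence. The proof uses the chaotic range for its rich supply of superstable cycles.

Three questions remain open. The threshold $\Delta_*$ is not computed and should be expected to be very small, so the case $\Delta=\pi/40$ is unsettled. Our initial states have low ACI but are concentrated near two positions and two headings, and we do not know the fate of isotropic random data. Finally, for $K<1$ the weight is not Lipschitz at zero distance, and estimate (10) would have to be replaced.

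## References

[1] A. García Cantú Ros, Ch.G. Antonopoulos, V. Basios, Emergence of coherent motion in aggregates of motile coupled maps, Chaos Solitons Fractals 44 (2011) 574–586; arXiv:1008.0090.

[2] T. Vicsek, A. Czirók, E. Ben-Jacob, I. Cohen, O. Shochet, Novel type of phase transition in a system of self-driven particles, Phys. Rev. Lett. 75 (1995) 1226–1229.

[3] A. Jadbabaie, J. Lin, A.S. Morse, Coordination of groups of mobile autonomous agents using nearest neighbor rules, IEEE Trans. Automat. Control 48 (2003) 988–1001.

[4] F. Cucker, S. Smale, Emergent behavior in flocks, IEEE Trans. Automat. Control 52 (2007) 852–862.

[5] C. Medynets, I. Popovici, On spatial cohesiveness of second-order self-propelled swarming systems, arXiv:2110.06344.

[6] E.W. Justh, P.S. Krishnaprasad, Equilibria and steering laws for planar formations, Systems Control Lett. 52 (2004) 25–38.

[7] R. Sepulchre, D.A. Paley, N.E. Leonard, Stabilization of planar collective motion: all-to-all communication, IEEE Trans. Automat. Control 52 (2007) 811–824.

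[8] N. Kruk, Yu. Maistrenko, H. Koeppl, Self-propelled chimeras, arXiv:1511.04738.

[9] A.M. Menzel, Circular motion subject to external alignment under active driving: nonlinear dynamics and the circle map, arXiv:2212.06024.

[10] J. Giraldo-Barreto, V. Holubec, Cohesion from action-dependent perception in decision-based active matter, arXiv:2604.08134.

[11] T. Shibata, K. Kaneko, Coupled map gas: structure formation and dynamics of interacting motile elements with internal dynamics, Physica D 181 (2003) 197–214.

[12] N. Metropolis, M.L. Stein, P.R. Stein, On finite limit sets for transformations on the unit interval, J. Combin. Theory Ser. A 15 (1973) 25–44.

[13] Y. Kuramoto, Chemical Oscillations, Waves, and Turbulence, Springer, 1984.

[14] K. Okuda, Variety and generality of clustering in globally coupled oscillators, Physica D 63 (1993) 424–436.

[15] S. Boyd, L. El Ghaoui, E. Feron, V. Balakrishnan, Linear Matrix Inequalities in System and Control Theory, SIAM, 1994, Section 2.7.3.
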